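\documentclass[11pt,british]{amsart}

\usepackage{babel,amssymb,bm,microtype}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand*{\imag}{\mathrm{i}}
\newcommand*{\e}{\mathrm{e}}
\renewcommand*{\d}{\mathrm{d}}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\V}{\mathbb{V}}
\newcommand*{\D}{\mathrm{D}}
\newcommand*{\ov}{\overline}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[Hyperbolicity of vortex thermostats]{A Short Proof of Domination and\\ Hyperbolicity for Vortex Thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mettler and Paternain proved that the flow attached to a vortex on a closed surface of negative Euler characteristic has a dominated splitting, and that it is Anosov when the vortex is given by a holomorphic differential of possibly fractional degree. We give a short proof, in which one explicit norm yields the Anosov property for all degrees at once. An example shows that for other vortices the flow can have an attracting closed orbit.
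\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

This note deals with the hyperbolicity of a family of dissipative flows over a closed, connected, oriented Riemannian surface $(M,g)$ with $\chi(M)<0$.

A function $\lambda$ on the unit tangent bundle $SM$ determines a \emph{thermostat}, the flow whose trajectories are the unit speed curves $\gamma$ of geodesic curvature $\lambda(\gamma,\dot\gamma)$. Wojtkowski \cite{W1,W2} studied the case where $\lambda$ is a $1$-form. Mettler and Paternain \cite{MP19} took $\lambda$ from a holomorphic differential of degree at least two, coupled to $g$ by a curvature equation, and obtained Anosov flows. Up to a time change, degree two gives the quasi-Fuchsian flows of Ghys, see \cite{CP}, and degree three gives the Hilbert geodesic flows, whose hyperbolicity is due to Benoist \cite{Ben}. In \cite{MP} they extended the construction to every rational degree greater than one.

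\subsection{Vortex thermostats}

Let $L\to M$ be a complex line bundle for which $\ell:=\deg(L)/|\chi(M)|$ is positive. A \emph{vortex} consists of a Hermitian metric $h$ and a holomorphic structure $\ov\partial_L$ on $L$, together with an $L$-valued $(1,0)$-form $\varphi$, such that
\begin{equation}\label{eq:vortex}
R(\D)+\tfrac12\varphi\wedge\varphi^*+\imag\ell\,\Omega_g=0,\qquad \ov\partial_L\varphi=0.
\end{equation}
In the first equation $R(\D)$ is the curvature of the Chern connection $\D$, $\varphi^*=h(\cdot,\varphi)$ and $\Omega_g$ is the area form.

Write $\ell=m/n$ in lowest terms. Choose an $n$-th root $SM^{1/n}$ of $SM$ and an isomorphism $\mathcal Z:L\to K^{m/n}$ of complex line bundles, $K$ being the canonical bundle. These data define a flow $\phi$ on $SM^{1/n}$, the \emph{vortex thermostat}, which we recall in Section~\ref{sec:thermo}. Multiplying $\mathcal Z$ by a positive function does not change $\phi$. As in \cite[\S\S1.4 and 5]{MP}, we use this freedom to make $\mathcal Z$ an isometry from $h$ to the metric $h_0$ induced by $g$.

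\subsection{Results}

We give new proofs of the two main theorems of \cite{MP}.

\begin{introthm}\label{thm:A}
A vortex thermostat always has a dominated splitting. It is Anosov provided each of its closed orbits is a hyperbolic saddle.
\end{introthm}

\begin{introthm}\label{thm:B}
If $\mathcal Z:L\to K^{m/n}$ is holomorphic, then the vortex thermostat is Anosov.
\end{introthm}

Differentiating the two $1$-forms that cut out the orbits of $\phi$ shows that the linearised flow is
\begin{equation}\label{eq:system}
\dot y=py+z,\qquad \dot z=y+qz
\end{equation}
for certain functions $p,q$. Any such system has a dominated splitting, with $yz>0$ on $E^u$ and $yz<0$ on $E^s$. In the situation of Theorem~\ref{thm:B} we have $q=\ell p$, and so
\[
\frac{\d}{\d t}\bigl(\sqrt\ell\,|y|+|z|\bigr)=\bigl(\sqrt\ell\,p\pm1\bigr)\bigl(|y|+\sqrt\ell\,|z|\bigr),
\]
where $\pm$ is the sign of $yz$. The maximum principle gives $\sqrt\ell\,|p|<1$. Hence the norm $\sqrt\ell\,|y|+|z|$ grows on $E^u$ and decays on $E^s$, which is Theorem~\ref{thm:B}.

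The proof in \cite{MP} reaches \eqref{eq:system} by a gauge transformation of the Jacobi equation, and obtains the splitting from Wojtkowski's theory of quadratic forms \cite{W3} by way of \cite{MP19}. It then estimates the slopes of $E^{s,u}$ by comparison with Riccati equations with constant coefficients, and feeds the estimates into two different hyperbolicity criteria, one for $\ell\geqslant1$ and one for $\ell\leqslant1$. With the norm above only the signs of the slopes matter, so the estimates and the distinction of cases are no longer needed. The splitting itself will come from the contraction principle.

Several ingredients are not new. The coordinates $y,z$, the quadratic form $yz$ and Lemma~\ref{lem:bound} go back to \cite{MP19}. The two $1$-forms, and the vortex equations in terms of forms, appear in \cite[\S\S3.5 and 4.4]{MP}, although the proofs of the two theorems there do not use them. The contraction of logarithmic slopes is a case of Birkhoff's contraction of the Hilbert metric \cite{Bir}, and weighted sums of coordinates are standard Lyapunov functions for positive linear systems \cite{FR}. We prove what we need of all these. The second sentence of Theorem~\ref{thm:A} is, here as in \cite{MP}, an application of a general theorem of Arroyo and Rodriguez Hertz \cite{ARH}. We quote that theorem without proof and use it nowhere else.

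It was left open in \cite{MP} whether every vortex thermostat is Anosov. Echevarr\'ia Cuesta and Marshall Reber \cite{EM} found thermostats over the torus that have a dominated splitting without being Anosov, and asked whether this can happen in higher genus. Section~\ref{sec:example}, which is not needed for the proofs, settles both questions by exhibiting a vortex thermostat with an attracting closed orbit.

\section{Preliminaries}

An $n$-th root of $SM$ is a principal circle bundle $\pi_n:SM^{1/n}\to M$ with an equivariant fibrewise $n$-fold covering onto $SM$. Let $\omega_1,\omega_2$ and $\psi$ be the pullbacks to $SM^{1/n}$ of the tautological forms and of the Levi-Civita connection form. We use the same symbol for a form on $M$ and for its pullback. Then $\Omega_g=\omega_1\wedge\omega_2$ and
\begin{equation}\label{eq:structure}
\d\omega_1=\psi\wedge\omega_2,\qquad \d\omega_2=\omega_1\wedge\psi,\qquad \d\psi=-K_g\,\omega_1\wedge\omega_2,
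\end{equation}
with $K_g$ the Gauss curvature. The dual frame is written $(X,H,\V)$, so $\V$ spans the kernel of $\d\pi_n$. For a $1$-form $\theta=\theta_1\omega_1+\theta_2\omega_2$ on $M$, the Hodge star and the co-differential are given by
\[
\star\theta=\theta_1\omega_2-\theta_2\omega_1,\qquad \d{\star\theta}=-(\delta_g\theta)\,\Omega_g,
\]
and we have $\imag\star\theta=\theta^{1,0}-\theta^{0,1}$.

Sections of $K^{m/n}$ are the complex functions on $SM^{1/n}$ of weight $m$ under the circle action, and $h_0$ is the squared modulus. The unitary connection $\d-\imag\ell\psi$ is the Chern connection of the standard holomorphic structure $\ov\partial$ on $K^{m/n}$.

\section{Dominated splittings and hyperbolicity}

\subsection{Definitions}

Let $\phi$ be the flow of a smooth nowhere vanishing vector field $F$ on a closed $3$-manifold $N$. Its derivative induces a linear flow $\Psi$ on the plane bundle $E=TN/\R F$. A splitting $E=E^s\oplus E^u$ into continuous $\Psi$-invariant line bundles is \emph{dominated} if, for some $C,\mu>0$,
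\[
\bigl\|\Psi_t|_{E^s(x)}\bigr\|\,\bigl\|\Psi_{-t}|_{E^u(\phi_t(x))}\bigr\|\leqslant C\e^{-\mu t}\qquad(x\in N,\ t>0),
\]
and \emph{hyperbolic} if each of the two factors satisfies such a bound. Neither notion depends on the choice of continuous norms on $E^s$ and $E^u$. It is a standard fact that $\phi$ is Anosov exactly when $E$ has a hyperbolic splitting, see \cite[Proposition 5.1]{W1}.

The following is \cite[Theorem B]{ARH} for the invariant set $N$; see also \cite[Theorem 2.12]{Hoz} for this formulation.

\begin{Theorem}[Arroyo--Rodriguez Hertz]\label{thm:ARH}
Suppose that $\phi$ has a dominated splitting and that every closed orbit is a hyperbolic saddle. Then $N$ is the union of a hyperbolic set of saddle type and finitely many normally hyperbolic (in particular $C^1$) invariant tori, on which $\phi$ is topologically equivalent to an irrational linear flow.
\end{Theorem}

\subsection{A criterion for domination and hyperbolicity}

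\begin{Proposition}\label{prop:criterion}
Suppose that $E$ has global linear fibre coordinates $(y,z)$ in which the orbits of $\Psi$ solve \eqref{eq:system}, where $p,q$ are continuous functions on $N$, evaluated along the underlying orbit of $\phi$.
\begin{enumerate}
\item[(i)] The flow $\phi$ has a dominated splitting.
\item[(ii)] If $|p|<1/k$ and $|q|<k$ for some constant $k>0$, then $\phi$ is Anosov.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) By \eqref{eq:system}, a line $z=\e^{s}y$ moves under $\Psi$ according to
\[
\dot s=q-p-2\sinh s.
\]
Choose $R$ with $2\sinh R>\max|q-p|$. Solutions starting in $[-R,R]$ stay there, and since $\sinh'\geqslant1$, the difference of two solutions over the same orbit shrinks by at least the factor $\e^{-2t}$ in time $t\geqslant0$. Thus $\Psi_t$ acts on the continuous line fields $z=\e^sy$, $s\in C(N,[-R,R])$, with Lipschitz constant $\e^{-2t}$ for the supremum distance. The contraction $\Psi_1$ has a unique fixed point $E^u$. Every $\Psi_t$ commutes with $\Psi_1$ and so preserves $E^u$.

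The substitution $(t,z,p,q)\mapsto(-t,-z,-p,-q)$ leaves \eqref{eq:system} unchanged, so there is also a continuous invariant line field $E^s$ of negative slope. Now
\begin{equation}\label{eq:yz}
\frac{\d}{\d t}(yz)=(p+q)\,yz+y^2+z^2,
\end{equation}
and $y^2+z^2\geqslant2|yz|$. The logarithmic derivative of $|yz|^{1/2}$ is therefore at least $\frac12(p+q)+1$ on $E^u$ and at most $\frac12(p+q)-1$ on $E^s$. As $|yz|^{1/2}$ is a continuous norm on both bundles, the splitting is dominated, with $\mu=2$.

(ii) With the upper sign on $E^u$ and the lower sign on $E^s$, \eqref{eq:system} gives
\[
\frac{\d}{\d t}\bigl(k|y|+|z|\bigr)=(p\pm1/k)\,k|y|+(q\pm k)\,|z|.
\]
By compactness there is $\mu>0$ such that both coefficients $p\pm1/k$ and $q\pm k$ are at least $\mu$ for the upper sign and at most $-\mu$ for the lower sign. So the splitting is hyperbolic for the norm $k|y|+|z|$.
\end{proof}

\section{Thermostats from vortices}\label{sec:thermo}

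\subsection{The vortex equations}

Use $\mathcal Z$ to identify $(L,h)$ with $(K^{m/n},h_0)$. Then $\ov\partial_L=\ov\partial-\ell\,\theta^{0,1}$ for a unique real $1$-form $\theta$ on $M$, and $\mathcal Z$ is holomorphic precisely when $\theta=0$. The Chern connection is
\[
\D=\d-\imag\ell\sigma,\qquad \sigma:=\psi-\star\theta,
\]
because this connection is unitary and has $(0,1)$-part $\ov\partial_L$. The differential $A:=\varphi/\ell$ is a section of $K^{1+\ell}$. On $SM^{1/n}$ it is represented by a $1$-form
\[
\alpha+\imag\beta=(b+\imag a)(\omega_1+\imag\omega_2),
\]
where $\alpha,\beta,a,b$ are real and $a^2+b^2=|A|_g^2$. We have $R(\D)=-\imag\ell\,\d\sigma$ and $\frac12\varphi\wedge\varphi^*=-\imag\ell^2\alpha\wedge\beta$. Moreover $\ov\partial_L\varphi$ is the covariant exterior derivative of $\varphi$, since $M$ has complex dimension one. Hence \eqref{eq:vortex} reads
\begin{equation}\label{eq:forms}
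\d\sigma=\omega_1\wedge\omega_2-\ell\,\alpha\wedge\beta,\qquad
\d(\alpha+\imag\beta)=\imag\ell\,\sigma\wedge(\alpha+\imag\beta),
\end{equation}
or, as equations on $M$,
\begin{equation}\label{eq:scalar}
K_g-\delta_g\theta=-1+\ell|A|_g^2,\qquad \ov\partial A=\ell\,\theta^{0,1}\otimes A.
\end{equation}

\subsection{The thermostat and its linearisation}

The vortex thermostat is the flow $\phi$ on $N=SM^{1/n}$ generated by
\[
F=X+\lambda\V,\qquad \lambda=a-\theta_2.
\]
(If $\mathcal Z$ is not normalised and $h=\e^{2f}h_0$, the definition in \cite[\S4.4]{MP} is $\lambda=\e^fa-\theta_2-Hf/\ell$. This is the same function, as passing to the isometry $\e^f\mathcal Z$ turns $(A,\theta)$ into $(\e^fA,\theta+\d f/\ell)$.)

\begin{Lemma}\label{lem:linear}
The linear flow $\Psi$ of a vortex thermostat has the form \eqref{eq:system} with $p=b+\theta_1$ and $q=\ell b$, in coordinates for which $\V$ is the vector $(0,1)$.
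\end{Lemma}

\begin{proof}
Put $\eta:=\sigma-\beta=\psi-\lambda\omega_1-p\,\omega_2$. The forms $\omega_2$ and $\eta$ are independent and vanish on $F$, so $y=\omega_2$ and $z=\eta$ are fibre coordinates on $E$. They take the values $0$ and $1$ on $\V$. From \eqref{eq:structure} and \eqref{eq:forms},
\begin{align*}
\d\omega_2&=\omega_1\wedge(p\,\omega_2+\eta),\\
\d\eta&=\omega_1\wedge\omega_2-\ell\,\alpha\wedge\beta-\ell\,\sigma\wedge\alpha=\omega_1\wedge\omega_2+\ell\,\alpha\wedge\eta.
\end{align*}
Since $\omega_1(F)=1$ and $\alpha(F)=b$, Cartan's formula gives $\mathcal L_F\omega_2=p\,\omega_2+\eta$ and $\mathcal L_F\eta=\omega_2+\ell b\,\eta$. Evaluating on $\d\phi_t(\xi)$, $\xi\in TN$, yields \eqref{eq:system}.
\end{proof}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

\subsection{Dominated splitting}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The dominated splitting is provided by Lemma~\ref{lem:linear} and Proposition~\ref{prop:criterion}(i).

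For the second assertion we must exclude the tori of Theorem~\ref{thm:ARH}. As in \cite{MP}, we do so by showing that such a torus $T$ would be transverse to $\V$. The tangent planes of $T$ define a continuous invariant line field in $E|_T$. Let $U\subset T$ be the open set where $yz<0$ on this line. Suppose that $\V$ is tangent to $T$ at $x$. Along the $\Psi$-orbit of $\V(x)$, the function $yz\exp\bigl(-\int_0^t(p+q)\bigr)$ vanishes at $t=0$ and is strictly increasing by \eqref{eq:yz}. So $\phi_t(x)\in U$ exactly when $t<0$, which is impossible because forward orbits are dense in $T$. Hence $\pi_n:T\to M$ is a local diffeomorphism and thus a finite covering, contradicting $\chi(T)=0>\chi(M)$.
\end{proof}

\subsection{The Anosov property}

For integral $\ell$ the next bound is \cite[Lemma 5.2]{MP19}.

\begin{Lemma}\label{lem:bound}
If $\theta=0$, then $\ell|A|_g^2<1$ on $M$.
\end{Lemma}

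\begin{proof}
By \eqref{eq:scalar}, $A$ is holomorphic and $K_g=-1+\ell|A|_g^2$. We may assume $A\not\equiv0$, so that $u=\log(\ell|A|_g^2)$ is smooth off a finite set. In a conformal coordinate $w$ with $g=\e^{2v}|\d w|^2$ we have $K_g=-\Delta_gv$, and $u+2(1+\ell)v$ is harmonic. Therefore
\[
\Delta_gu=2(1+\ell)K_g=2(1+\ell)(\e^u-1)\geqslant2(1+\ell)\,u.
\]
By the strong maximum principle \cite[Theorem 3.5]{GT}, a function on a connected open set satisfying this inequality is constant if it attains a non-negative maximum. If the lemma failed, $u$ would thus be a non-negative constant. Then $K_g\geqslant0$, contrary to the Gauss--Bonnet theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Here $\theta=0$, so $p=b$ and $q=\ell b$. Lemma~\ref{lem:bound} gives $|b|\leqslant|A|_g<1/\sqrt\ell$. Apply Proposition~\ref{prop:criterion}(ii) with $k=\sqrt\ell$.
\end{proof}

\begin{Remark}
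A suitable $k$ exists whenever $\max|p|\cdot\max|q|<1$. So an arbitrary vortex thermostat is Anosov if
\[
\ell\,\max|A|_g\,\bigl(\max|A|_g+\max|\theta|_g\bigr)<1.
\]
Besides Theorem~\ref{thm:B}, this covers the case $A=0$, which is due to Wojtkowski \cite[Theorem 5.2]{W2}.
\end{Remark}

\section{An example}\label{sec:example}

\begin{Proposition}
In every genus at least two there is a vortex thermostat with an attracting closed orbit. In particular, it is not Anosov.
\end{Proposition}

\begin{proof}
Take $\ell=1$. Let $M$ be a branched double cover of $\C/(\mathbb Z+\imag\mathbb Z)$ of the given genus. Writing $w=x_1+\imag x_2$ for the coordinate on $\C$, we place the branch values off the circle $x_2=0$. Let $\gamma$ be a component of the preimage of this circle, and let $Q$ be the pullback of $-\d w^2$. Choose a conformal metric $\hat g$ on $M$ which has negative curvature at the zeros of $Q$ and which, near $\gamma$, is the metric $|\d w|^2/\cosh^2x_2$ of curvature $1$. For a large constant $c>0$ we can define a smooth function $f$ on $M$ by
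\[
\e^{2f}=c^2|Q|_{\hat g}^2-K_{\hat g}.
\]
Set $g=\e^{2f}\hat g$, $A=c\,\e^fQ$ and $\theta=\d f$. Then $\ov\partial A=\theta^{0,1}\otimes A$ and
\[
K_g-\delta_g\theta=\e^{-2f}K_{\hat g}=-1+c^2\e^{-2f}|Q|_{\hat g}^2=-1+|A|_g^2,
\]
so \eqref{eq:scalar} holds.

Near $\gamma$ we have $\e^{2f}=c^2\cosh^4x_2-1$. By the symmetry $x_2\mapsto-x_2$, the curve $\gamma$ is a geodesic of $g$ and $\theta$ vanishes at its points. On its unit tangent vectors, $b+\imag a=A(\dot\gamma,\dot\gamma)=-c/\sqrt{c^2-1}$. Thus $\lambda=0$ there, and $(\gamma,\dot\gamma)$ is a closed orbit of $\phi$. Along it \eqref{eq:system} has the constant coefficients $p=q=b<-1$, so both eigenvalues $b\pm1$ are negative.
\end{proof}

\begin{Remark}
In this example $\e^{-f}\mathcal Z:L\to K$ is holomorphic. It is therefore essential in Theorem~\ref{thm:B} that the hypothesis refers to the isometric identification, as it does in the proof in \cite{MP}.
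\end{Remark}

\begin{thebibliography}{99}

\bibitem{ARH}
\textsc{A.~Arroyo}, \textsc{F.~Rodriguez Hertz}, Homoclinic bifurcations and uniform hyperbolicity for three-dimensional flows, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{20} (2003), 805--841.

\bibitem{Ben}
\textsc{Y.~Benoist}, Convexes divisibles.~I, in \emph{Algebraic groups and arithmetic}, Tata Inst. Fund. Res., Mumbai, 2004, pp.~339--374.

\bibitem{Bir}
\textsc{G.~Birkhoff}, Extensions of Jentzsch's theorem, \emph{Trans. Amer. Math. Soc.} \textbf{85} (1957), 219--227.

\bibitem{CP}
\textsc{M.~Ceki\'c}, \textsc{G.~P.~Paternain}, Quasi-Fuchsian flows and the coupled vortex equations, arXiv:2501.10591.

\bibitem{EM}
\textsc{J.~Echevarr\'ia Cuesta}, \textsc{J.~Marshall Reber}, Thermostats without conjugate points, arXiv:2501.01923.

\bibitem{FR}
\textsc{L.~Farina}, \textsc{S.~Rinaldi}, \emph{Positive linear systems: theory and applications}, Wiley, New York, 2000.

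\bibitem{GT}
\textsc{D.~Gilbarg}, \textsc{N.~S.~Trudinger}, \emph{Elliptic partial differential equations of second order}, second ed., Springer, Berlin, 1983.

\bibitem{Hoz}
\textsc{S.~Hozoori}, Bi-contact plugs and dynamical hyperbolicity, arXiv:2610.11243.

\bibitem{MP19}
\textsc{T.~Mettler}, \textsc{G.~P.~Paternain}, Holomorphic differentials, thermostats and Anosov flows, \emph{Math. Ann.} \textbf{373} (2019), 553--580.

\bibitem{MP}
\textsc{T.~Mettler}, \textsc{G.~P.~Paternain}, Vortices over Riemann surfaces and dominated splittings, arXiv:2002.03684.

\bibitem{W1}
\textsc{M.~P.~Wojtkowski}, Magnetic flows and Gaussian thermostats on manifolds of negative curvature, \emph{Fund. Math.} \textbf{163} (2000), 177--191.

\bibitem{W2}
\textsc{M.~P.~Wojtkowski}, $W$-flows on Weyl manifolds and Gaussian thermostats, \emph{J. Math. Pures Appl. (9)} \textbf{79} (2000), 953--974.

\bibitem{W3}
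\textsc{M.~P.~Wojtkowski}, Monotonicity, $\mathcal J$-algebra of Potapov and Lyapunov exponents, in \emph{Smooth ergodic theory and its applications}, Proc. Sympos. Pure Math. \textbf{69}, Amer. Math. Soc., Providence, RI, 2001, pp.~499--521.

\end{thebibliography}

\end{document}
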